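# Exponential Density Law in Quantum Billiards with and without Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exponential density distribution of an evolving wave packet from the Schrödinger equation, without assuming random amplitudes, non-resonant levels or a generic packet. In the limit of large size followed by long time, and for most starting points, the quantum density is distributed as the classical density times an independent exponential variable. This holds in hyperbolic billiards, in analytic billiards with positively curved boundary, such as the disk, and in every ripple billiard. The pure exponential law holds exactly when the classical density becomes uniform, which we prove for all ergodic billiards with a positive Lyapunov exponent. We also obtain the coarse-grained distribution in closed form, and show that a packet with a curved front obeys the exponential law even in the square.

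&nbsp;

Gaussian statistics of wave functions have been associated with classical chaos since Berry's random wave conjecture [1]. Xiong and Wu [2] found in simulations that the density of a wave packet in a ripple billiard becomes exponentially distributed. Their derivation takes the state to be uniformly random, so the dynamics does not enter it. Later work found exponential fluctuations about the time-averaged density, numerically [3] and under no-resonance conditions on the spectrum [4]. For eigenfunctions of mixed systems, Gaussian statistics with a position-dependent variance were proposed as a model [5]. The closest theorems are due to Ingremeau and Rivera [6], who obtained Gaussian fields from *generic* WKB states on closed manifolds of negative curvature, and to Ingremeau and Vogel [7], who added a random perturbation.

Here we treat an arbitrary packet in a given billiard, and need neither a generic packet nor hyperbolicity. As in Refs. [6,8], the only random object is the point of observation, and we take limits in the same order as Ref. [6]. The new ingredient is that the phases of different rays can lock only in disjoint groups of three or more. This is too little locking to spoil the central limit theorem.

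Let $\Omega$ be a bounded connected plane domain. Its wall consists of finitely many compact regular $C^\infty$ arcs, each straight or with finitely many zeros of curvature. With $\hbar=2m=1$ we solve

$$i\partial_\tau\Psi=-\Delta\Psi\ \text{ in }L\Omega,\qquad \Psi(X,0)=f(X-Ly),\tag{1}$$

with hard walls. Here $y\in\Omega$ is the starting point and $f$ is any normalized function in $L^2(\mathbb R^2)$, for example the moving Gaussian of Ref. [2]. Put $h=1/L$ and $\psi(x)=L\Psi(Lx,Lt)$, extended by zero outside $\Omega$. Thus $t$ is proportional to the number of crossings of the table.

The corresponding classical cloud starts at $y$ with momentum density $|\hat f(k)|^2$ and velocity $2k$. A ray $\gamma$ from $y$ to $x$ has a length $\ell_\gamma$, and initial and final momenta $k^0_\gamma,k_\gamma$ of modulus $\ell_\gamma/2t$. Let $J_\gamma$ be its transverse displacement at $x$ per unit change of the initial angle. The classical density is

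$$\rho(x)=\sum_\gamma I_\gamma,\qquad I_\gamma=|\hat f(k^0_\gamma)|^2\,\frac{\ell_\gamma}{4t^2|J_\gamma|}.\tag{2}$$

The dimensionless densities are $n=|\Omega||\psi|^2$ and $n_{\rm cl}=|\Omega|\rho$. To probe several nearby points at once, take a finite complex measure $\varphi$ of total variation $\|\varphi\|$ and set

$$\psi_\varphi(x)=\int\psi(x+h\xi)\,\varphi(d\xi),\quad \hat\varphi(k)=\int e^{ik\cdot\xi}\varphi(d\xi),\quad \rho_\varphi=\sum_\gamma I_\gamma|\hat\varphi(k_\gamma)|^2 .$$

We write $\langle\cdot\rangle_w$ for the average over $x$ with probability density $w$, and $\langle\cdot\rangle$ for the uniform average. The notation $Z\approx Z'$ means

$$\lim_{t\to\infty}\int_\Omega\limsup_{L\to\infty}|Z-Z'|\,dy=0.\tag{3}$$

The average over $y$ is outside the absolute value, so this is a statement about individual wave functions.

Two classical conditions will be used. A *fraction of rays* refers to Liouville measure for the initial point, times uniform measure for $\ell\in[0,R]$. Let $M$ be the $2\times2$ stability matrix of a ray, and let $U(\ell)=\begin{pmatrix}1&\ell\\0&1\end{pmatrix}$ be that of free flight.

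**(NP)** Periodic orbits have zero Liouville measure.

**(NF)** The fraction of rays with $M=\pm U(\ell)$ tends to zero as $R\to\infty$.

Condition (NP) is the subject of Ivrii's conjecture. A proof for smooth tables has recently been announced [9], but we do not use it. Condition (NF) says that the table does not act like a system of flat mirrors. Our results are as follows.

**(I)** *Assume (NP) and (NF). For every $f$ and $\varphi$, and every probability density $w$, which may depend on $t$ and $y$ but not on $L$,*

$$\big\langle e^{\,i\,{\rm Re}\,\psi_\varphi/\sqrt w}\big\rangle_w\approx\big\langle e^{-\rho_\varphi/4w}\big\rangle_w.\tag{4}$$

*In particular, for $a\ge0$ and every continuous function $F$ on $[0,\infty]$,*

$$\langle \mathbf 1_{\,n>a\,n_{\rm cl}}\rangle_\rho\approx e^{-a},\qquad \langle F(n)\rangle\approx\int_0^\infty\langle F(s\,n_{\rm cl})\rangle\,e^{-s}ds.\tag{5}$$

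**(II)** *Both conditions hold if the Lyapunov exponent is positive almost everywhere. They also hold if the wall is a closed analytic curve of positive curvature, and for every ripple billiard.*

**(III)** *Under (NP) and (NF), the exponential law*

$$\langle\mathbf 1_{\,n>a}\rangle\approx e^{-a}\quad\text{for all }a>0\tag{6}$$

*holds if and only if $\rho\to1/|\Omega|$ in $L^1(dy\,dx)$. It holds for every $f$ if the billiard is ergodic with a positive Lyapunov exponent. In that case*

$$\big\langle e^{\,i\sqrt{|\Omega|}\,{\rm Re}\,\psi_\varphi}\big\rangle\approx\exp\Big(-\tfrac14\int S(k)|\hat\varphi(k)|^2d^2k\Big),\tag{7}$$

*where $S$ is the angular average of $|\hat f|^2$.*

Equation (7) says that the wave is locally a complex Gaussian field with spectral density $S$. It applies to the Sinai billiard and the stadium [10].

We begin the proof with three facts about rays. Almost every ray has finitely many reflections, all transversal and away from the ends of the arcs [11]. We consider only such rays.

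Fix the first chord and the number $N\ge1$ of reflections. Let $y$ lie a distance $s$ before the first reflection, and $x$ a distance $s'$ after the last. The measure on rays is the invariant measure on chords times $ds\,ds'$. Write $\ell=\ell_0+s+s'$ and $M=U(s')M_0U(s)$, where $M_0=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ has determinant one. Then

$$J=As+B+s'(Cs+D),\qquad \kappa=(Cs+D)/J,\tag{8}$$

where $\kappa$ is the curvature of the wave front at $x$. Neither row of $M_0$ vanishes. So for almost every ray $\kappa\ne0$, and $J\neq0$ both at $x$ and at each reflection.

First, call a ray *curved* if $\kappa\ne0$ and $\ell\kappa\neq1$. The equation $\ell\kappa=1$ reads $(\ell_0+s)(Cs+D)=As+B$. It has at most two solutions $s$ unless $M_0=\pm U(\ell_0)$. By (NF), the fraction of curved rays therefore tends to one.

Second, the fraction of rays with $|J|<\eta$ tends to zero with $\eta$, uniformly in $R\ge1$. To see this, discard the rays whose first or last chord is shorter than $\delta$. By invariance this is a small fraction. On each remaining $(s,s')$ rectangle, $J$ is a bilinear polynomial with a coefficient of modulus at least $1/\sqrt2$. By compactness, the proportion of the rectangle where $|J|<\eta$ tends to zero uniformly. Completing the rectangles increases $R$ by at most twice the diameter of $\Omega$. Rays without reflections have $J=\ell$.

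Third, for almost every $y$, almost no direction leads back to $y$. If a later chord differs from the first one, at most one value of $s$ gives a return. If it is the same oriented chord, the orbit is periodic, and (NP) applies. If it is the reversed chord, the middle reflection is perpendicular, which has measure zero.

Now suppose that two rays from $y$ reach $x$ along the same line. Then one of them, suitably prolonged, returns to $y$. Hence, for almost every $y$ and $x$, *all rays arrive along different lines*.

We next recall Van Vleck's formula [12] in the form we need. Fix $t$ and $y$. Let $\hat f$ be smooth and supported in a compact set of nonzero momenta whose rays end inside $\Omega$ and have $J\ne0$ at every reflection and at the end. Then, with errors that vanish in $L^2$ as $h\to0$,

$$\psi_\varphi(x)=\sum_\gamma\alpha_\gamma(x)\,\hat\varphi(k_\gamma)\,e^{i\ell_\gamma(x)^2/4th}+o(1),\qquad|\alpha_\gamma|^2=I_\gamma.\tag{9}$$

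The sum is finite, and the $\alpha_\gamma$ are smooth and independent of $h$.

To derive this, use a partition of unity to reduce to a narrow bundle of rays. Divide the time into intervals of two kinds, with $J\ne0$ at the dividing times.

- In the first kind the bundle stays away from the wall. Stationary phase for the free propagator carries a WKB wave to a WKB wave, up to a constant phase at caustics. The wave is $O(h^\infty)$ near the wall.
- In the second kind there is one reflection and no caustic. The incident WKB wave minus the reflected one, with equal phases and amplitudes on the wall, meets the boundary condition. It solves $ih\partial_t\psi=-h^2\Delta\psi$ up to $O(h^2)$ in $L^2$.

Duhamel's formula bounds the total error by $O(h)$. The transport equation conserves probability, which gives $|\alpha_\gamma|^2=I_\gamma$. Finally, a shift by $h\xi$ multiplies each term by $e^{ik_\gamma\cdot\xi}$ up to $o(1)$, which gives Eq. (9).

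We now come to the main step. Consider finitely many curved rays that reach a point $x_0$ along different lines. Call an integer vector $\nu$ *resonant* at $x_0$ if the Taylor series of $\sum\nu_\gamma\ell_\gamma^2$ at $x_0$ is constant.

**Locking lemma.** *The rays can be divided into classes so that the support of every resonant vector is a union of classes, each with at least three members.*

The proof uses only $|\nabla\ell_\gamma|=1$, curvedness and the distinctness of the lines. Its middle part adapts the moment proof of the converse of Abel's theorem in web geometry [13]. All functions in it are replaced by their Taylor series at $x_0$, which we take as the origin.

For one family of rays write $\nabla\ell=u=(\cos\theta,\sin\theta)$ and $u^\perp=(-\sin\theta,\cos\theta)$. Since $\kappa\neq0$, the angle $\theta$ labels the rays. The quantity $H(\theta)=\ell-x\cdot u$ is constant along each ray. Differentiation shows that the rays are the lines $x\cdot u^\perp=q(\theta)$ with $q=-H'$, and that $1/\kappa=x\cdot u+q'$. Therefore

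$$\beta:=\ell-1/\kappa=H-q'$$

depends only on $\theta$. It is nonzero because the ray is curved.

Use Cartesian coordinates $(X,Y)$. The ray through $(0,Y)$ has slope $p=\tan\theta$, and $q=Y\cos\theta$. The pair $(Y,p)$ gives affine coordinates on the projective plane of lines.

A family may lie on an irreducible algebraic curve in that plane. This curve does not depend on the choice of axes. It contains only finitely many lines through $x_0$, since otherwise $q\equiv0$ and $1/\kappa=0$. Choose the $Y$ axis to be none of these lines, and none of the given rays. Then, whenever the series $p(Y)$ is algebraic over $K=\mathbb C(Y)$, its degree equals the degree of the curve.

The Hessian of $W=\ell^2/2$ is $1+\beta\kappa\,u^\perp\otimes u^\perp$. Hence $\partial_YW-Y$ is constant along rays, as is $p$. Its $Y$ derivative is

$$g=\partial_Y^2W-1=\beta\kappa\cos^2\theta=\beta\cos\theta\,\frac{\partial_Yp}{1+p^2}\neq0.\tag{10}$$

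The operator $\partial_X+p\,\partial_Y$ annihilates both $\partial_YW-Y$ and $p$. It follows that

$$\partial_X(g\,p^j)+\partial_Y(g\,p^{j+1})=0,\qquad j\ge0.\tag{11}$$

Let $\nu$ be resonant and put $m_j=\sum\nu_\gamma g_\gamma p_\gamma^j$. Then $m_0=-\sum\nu_\gamma$ is constant, and Eq. (11) gives $\partial_Y^{j+1}m_j=(-\partial_X)^j\partial_Ym_0=0$. So on $X=0$ every $m_j$ is a polynomial in $Y$.

Work in an algebraic closure of the field of Laurent series in $Y$. Every automorphism fixing $K$ fixes all the $m_j$. The $p_\gamma$ are distinct, so by Vandermonde's determinant the moments $m_j$ determine the pairs $(p_\gamma,\nu_\gamma g_\gamma)$ with $\nu_\gamma\ne0$. Each automorphism therefore permutes these pairs. For $\gamma$ in the support of $\nu$ we conclude that:

- $p_\gamma$ is algebraic over $K$;
- all its conjugates are slopes of rays in the support;
- $g_\gamma\in K(p_\gamma)$.

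Put two rays in the same class when their slopes are conjugate. This definition does not involve $\nu$. The support of $\nu$ is a union of classes, and the size of each is the degree of its curve.

It remains to exclude degrees one and two. By Eq. (10), $\beta\cos\theta\in K(p)$. In particular, $H=\beta+q'$ is an algebraic function of $p$.

In degree one, $q$ is a linear form in $u$, so $\beta'=-(q+q'')=0$. Also $K(p)=\mathbb C(p)$, which does not contain $\cos\theta=\pm(1+p^2)^{-1/2}$. This forces $\beta=0$, a contradiction.

In degree two the curve is an irreducible real conic in $(q,\cos\theta,\sin\theta)$. There are two cases.

- If its equation contains $q^2$, then $q$ is a linear form plus or minus $\sqrt{Q(u)}$. Here $Q$ is a nondegenerate real quadratic form that is positive somewhere. The integral $\int\sqrt Q\,d\theta$ has a nonzero period. It is the integral over the full circle if $Q$ is definite, and twice the integral between adjacent zeros otherwise.
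- If the equation does not contain $q^2$, then $q$ is a quadratic form divided by a linear form, with no common factor. It has a simple pole.

In both cases $H=-\int q\,d\theta$ is infinitely many-valued, and so it is not algebraic. This proves the lemma.

The lemma gives a central limit theorem with an explicit error. Suppose that all rays in Eq. (9) are curved and that $y$ is not exceptional. Up to an error that vanishes in $L^2(w)$,

$${\rm Re}\,\psi_\varphi/\sqrt w=\sum_\gamma r_\gamma\cos(\ell_\gamma^2/4th+\vartheta_\gamma),\qquad r_\gamma=|\alpha_\gamma\hat\varphi(k_\gamma)|/\sqrt w,$$

where $\vartheta_\gamma(x)$ does not depend on $h$. Put $\Sigma=\sum r_\gamma^3$. Divide $\Omega$ into countably many pieces, each carrying a fixed finite list of smooth branches. On the set $\Sigma\le1/8$, expand each factor of the characteristic function in Bessel functions:

$$e^{ir\cos\vartheta}=\sum_{\nu\in\mathbb Z}i^\nu\mathcal J_\nu(r)e^{i\nu\vartheta},\qquad|\mathcal J_\nu(r)|\le\frac{(r/2)^{|\nu|}}{|\nu|!}.$$

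The multiple series is dominated, so we may let $h\to0$ term by term.

Where $\nabla\sum\nu_\gamma\ell_\gamma^2\ne0$, the integral of the term $\nu$ tends to zero by the Riemann–Lebesgue lemma. At almost every point where this gradient vanishes, all its derivatives vanish too, by Lebesgue's density theorem. Thus only resonant vectors survive.

For $r\le1/2$ we have $\sum_{\nu\ne0}|\mathcal J_\nu(r)|\le1.2\,r<1$. By the lemma and the inequality of arithmetic and geometric means, the nonzero resonant vectors at a point contribute at most

$$\prod_{\text{classes of size}\,\ge3}\Big(1+\prod_{\gamma\in\text{class}}1.2\,r_\gamma\Big)-1\le e^\Sigma-1\le2\Sigma .$$

The vector $\nu=0$ contributes $\prod\mathcal J_0(r_\gamma)$, which is within $\Sigma$ of $e^{-\sum r_\gamma^2/4}$. On the set $\Sigma>1/8$ we use the trivial bound 2. Altogether,

$$\limsup_{h\to0}\Big|\big\langle e^{\,i\,{\rm Re}\,\psi_\varphi/\sqrt w}-e^{-\rho_\varphi/4w}\big\rangle_w\Big|\le16\,\langle\min(1,\Sigma)\rangle_w.\tag{12}$$

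To finish the proof of (I), fix $\epsilon>0$. Choose $f_0$ with $\|f_0\|\le1$ and $\|f-f_0\|\le\epsilon$, such that $\hat f_0$ is smooth and compactly supported away from zero. Let $V$ be the open set of momenta whose rays are admissible in Eq. (9), are curved, and have $I_\gamma<\epsilon^2$ for $f_0$.

The cloud of $f_0$, averaged over $y$, is bounded by a constant times the measure on rays with $R\propto t$. Also $I_\gamma\le{\rm const}/(t|J|)$. By the first two facts about rays, the mass of $|\hat f_0|^2$ outside $V$, integrated over $y$, tends to zero as $t\to\infty$.

Let $\hat f_1$ be $\hat f_0$ times a cutoff in $C_c^\infty(V)$ with values in $[0,1]$. Replacing $f$ by $f_1$ changes both $\psi_\varphi$ and $\sqrt{\rho_\varphi}$ by at most $\|\varphi\|\,\|f-f_1\|$ in $L^2$. This follows from unitarity and from the triangle inequality, respectively. By the Cauchy–Schwarz inequality, each side of Eq. (4) changes by at most the same amount.

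For $f_1$, with classical density $\rho_1$, we have $\Sigma\le\epsilon\|\varphi\|^3\rho_1w^{-3/2}$. Use $\min(1,\Sigma)\le\Sigma^{2/3}$ and Hölder's inequality in Eq. (12). As $L\to\infty$, the two sides of Eq. (4) then differ by at most

$$2\|\varphi\|\,\|f-f_1\|+16\,\|\varphi\|^2|\Omega|^{1/3}\epsilon^{2/3}.$$

Letting the cutoff exhaust $V$, then $t\to\infty$, and then $\epsilon\to0$ proves Eq. (4).

For Eq. (5), take $\varphi=z\delta_0$ and integrate Eq. (4) over $z\in\mathbb C$ against a Gaussian. The choices $w=\rho$ and $w=1/|\Omega|$ give, for $s>0$,

$$\langle e^{-sn/n_{\rm cl}}\rangle_\rho\approx\frac1{1+s},\qquad\langle e^{-sn}\rangle\approx\Big\langle\frac1{1+s\,n_{\rm cl}}\Big\rangle.\tag{13}$$

Polynomials in $e^{-n}$ are dense in the continuous functions on $[0,\infty]$. Since the exponential distribution has no atoms, we can also pass to indicator functions. This proves (I).

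We turn to (II). If the Lyapunov exponent is positive almost everywhere, then $\|M\|/\ell\to\infty$ almost everywhere, which gives (NF). Periodic orbits with a positive exponent are hyperbolic, hence countable, which gives (NP).

In the other two cases, almost every orbit meets a curved wall. Let $\theta_j$ be the direction after $j$ reflections. A failure of either condition would give $d\theta_N=\pm d\theta_0$ on a set of chords of positive measure, with at least one reflection from a curved wall. By analyticity,

$$\theta_N=\pm\theta_0+{\rm const}\tag{14}$$

would hold on an open set. For a convex analytic table it would then hold for all chords. But as a chord slides from one tangent to the parallel tangent, the total turning angle runs from $0$ to $2\pi N$. This contradicts Eq. (14).

For the ripple billiard, unfold the two straight walls and rescale. We obtain the channel $|X|<b-a\cos Y$ with $0<a<b$. We use Ax's theorem [14]: if analytic functions $Y_1,\dots,Y_d$ are linearly independent over $\mathbb Q$ modulo constants and have Jacobian rank $r$, then the field generated by the $Y_j$ and the $e^{iY_j}$ has transcendence degree at least $d+r$ over $\mathbb C$.

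Let $(X_j,Y_j)$ be the reflection points, and put $E_j=e^{iY_j}$ and $\omega=e^{2i\theta_0}$. The law of reflection gives $e^{2i\theta_j}=(\omega R_j)^{\pm1}$, where $R_0=1$ and $R_j/R_{j-1}$ is a nonconstant rational function of $E_j$. So Eq. (14) is impossible if $\omega,E_1,\dots,E_N$ are algebraically independent. We prove this independence by induction on $N$.

For $N=1$, the pair $(\theta_0,Y_1)$ is a coordinate system. For $N\ge2$, let $\mathbb F=\mathbb C(E_1,\dots,E_N)$, and let $d$ be the dimension of the rational span of the $Y_j$ modulo constants. Then $\mathbb F$ has transcendence degree at most $d$. The relation

$$Y_{j+1}-Y_j=(X_{j+1}-X_j)\tan\theta_j$$

puts every $Y_j$ in $\mathbb F(Y_1,\omega)$. Since $(Y_1,Y_2)$ are coordinates, Ax's theorem applies with $r=2$. It shows that $\mathbb F$ has transcendence degree exactly $d$, and that $Y_1$ and $\omega$ are algebraically independent over $\mathbb F$.

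By the induction hypothesis, the poles $\omega=-1/R_j$ of the functions $\tan\theta_j$, $1\le j<N$, are distinct. Comparing residues, and then the coefficient of $Y_1$, shows that $Y_1$ and the differences $Y_{j+1}-Y_j$ are linearly independent modulo constants. Hence $d=N$, which completes the induction and proves (II).

The equivalence in (III) follows from Eq. (13). Since $\langle n_{\rm cl}\rangle=1$,

$$\langle e^{-n}\rangle-\frac12\approx\frac14\Big\langle\frac{(n_{\rm cl}-1)^2}{1+n_{\rm cl}}\Big\rangle\ge\frac18\langle|n_{\rm cl}-1|\rangle^2 .$$

So the exponential law forces $n_{\rm cl}\to1$. The converse follows from Eq. (5).

Now let the billiard be ergodic with a positive Lyapunov exponent. Consider

$$K_t(y,x)=\sum_\gamma G_1(k^0_\gamma)G_2(k_\gamma)\frac{\ell_\gamma}{4t^2|J_\gamma|}.$$

Here $G_1,G_2\ge0$ are bounded and continuous, and $G_1$ is compactly supported away from zero. We claim that $K_t$ converges in $L^1(\Omega\times\Omega)$ to $|\Omega|^{-1}\int G_1\overline G_2\,d^2k$, where the bar denotes the angular average. Taking $G_2=|\hat\varphi|^2$ and approximating $|\hat f|^2$ by $G_1$ in $L^1$ then turns Eq. (4) into Eq. (7), and gives Eq. (6).

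Weak convergence follows from von Neumann's ergodic theorem, because $\ell=2|k|t$ makes the integral over $|k|$ a time average. To obtain strong convergence we show that the $K_t$ are equicontinuous in $L^1$. The argument is a distortion estimate of the kind used in Pesin theory [15].

Label a chord by its oriented line $z=(\theta,q)$, and let $T$ be the billiard map. Let $d(z)$ be the distance from $z$ to the set of lines that are tangent to the wall or pass through the end of an arc. This set is a finite union of curves of finite length. Any line outside it meets the wall a bounded number of times. So the chords with $d<\eta$ have measure $O(\eta)$. On the disc of radius $d/2$ about $z$, the cosine of the angle of incidence is at least ${\rm const}\cdot d$. The first two derivatives of $T$ there are thus $O(d^{-3})$.

Let $\lambda>0$ be the exponent of $T$ and put $\varepsilon=\lambda/10$. For a ray with chords $z_0,\dots,z_N$, write $\mathcal M_{j,i}=DT^{j-i}(z_i)$ and $v_j=\partial z_j/\partial\theta_0$ at fixed $y$. The Borel–Cantelli lemma and Oseledets' theorem give, for $0\le i\le j\le N$,

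$$d(z_i)^{-3}\le\Lambda e^{\varepsilon(N-i)},\quad\|\mathcal M_{j,i}\|\le\Lambda e^{\lambda(j-i)+\varepsilon(N-i)},\quad|v_j|\le\Lambda e^{-(\lambda-\varepsilon)(N-j)}|v_N|.\tag{15}$$

Here $\Lambda$ is a product of almost everywhere finite functions of the initial point and of $z_N$. For the last bound, note that $v_0$ is transverse to the stable direction for almost every position of $y$ on its chord. So $|v_j|$ is at most the norm of its unstable part times a function of the initial point. The unstable part is controlled by backward regularity at $z_N$.

Both ends of a ray are Liouville distributed. We can therefore fix $\Lambda$ after discarding an arbitrarily small fraction of rays, uniformly in $R\geq1$. We may also assume that $x$ is at least $1/\Lambda$ from the wall and that $|J|\ge|v_N|/\Lambda$. The latter is possible because $J$ is affine along the last chord, with a coefficient vector comparable in norm to $v_N$.

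Change $\theta_0$ by at most $\delta/|v_N|$, and mark the new quantities by tildes. For $\delta$ small in terms of $\Lambda$, we claim that

$$|\tilde v_j-v_j|\le C_\Lambda\,\delta\,e^{-(\lambda-\varepsilon)(N-j)}|v_N|.\tag{16}$$

Suppose that this holds for all $i<j$. Integration gives $|\tilde z_i-z_i|\le2\Lambda\delta e^{-(\lambda-\varepsilon)(N-i)}<d(z_i)/2$. So $\tilde z_j$ is defined, and

$$\tilde v_j-v_j=\mathcal M_{j,0}(\tilde v_0-v_0)+\sum_{i<j}\mathcal M_{j,i+1}\big[DT(\tilde z_i)-DT(z_i)\big]\tilde v_i .$$

By Eq. (15), the $i$th summand is at most ${\rm const}\cdot\Lambda^4\delta|v_N|\,e^{\lambda(j-i)-(2\lambda-4\varepsilon)(N-i)}$. The first term obeys the bound for $i=0$, because $|\tilde v_0-v_0|=O(\delta/|v_N|)$ and $|v_0|\ge1$. Since $2\lambda-4\varepsilon>\lambda$, summing the geometric series proves Eq. (16).

The derivative of the map $(|v_N|\theta_0,\ell)\mapsto x$ has columns $Ju^\perp/|v_N|$ and $u$. By Eq. (16), it stays within $O(\delta)$ of a fixed matrix with bounded inverse. Every retained ray can thus be continued to the endpoint $x+e$, for all $e$ in a disc whose radius is independent of $t$. Its length, its two end directions and $\log|J|$ change by $O(|e|)$.

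Distinct rays have distinct continuations. Hence $\iint[K_t(y,x)-K_t(y,x+e)]_+$ is at most a constant times the discarded fraction, plus a term that vanishes with $e$ uniformly in $t\ge1$. The two kernels, extended by zero, have equal integrals, so this controls their $L^1$ distance. Time reversal gives the same estimate for shifts of $y$. By the Kolmogorov–Riesz theorem the family $K_t$ is precompact in $L^1$. Its weak limit is therefore a strong limit, and (III) is proved.

The square billiard shows which features of the dynamics matter. There $\rho_\varphi$ is a Riemann sum over four lattices of mirror images of $y$. It tends to $|\Omega|^{-1}\int S_4|\hat\varphi|^2d^2k$, where $S_4$ is the average of $|\hat f|^2$ over the reflections in the two axes. So the classical density does become uniform.

However, an isotropic moving Gaussian remains a product $\psi_1(x_1)\psi_2(x_2)$ at all times. Its values at the corners of a rectangle satisfy $\psi_{11}\psi_{22}=\psi_{12}\psi_{21}$. A Gaussian field with a spectral density violates this identity almost surely. Thus Eq. (4) fails in the square, and (NF) cannot be dropped from (I).

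Now replace $\hat f(k)$ by $\hat f(k)e^{-icL|k|}$, with $0<c<{\rm dist}(y,\partial\Omega)$. This is a thin packet whose front is a circular arc of radius $cL$. Take first $\hat f$ smooth and compactly supported away from zero. Equations (2) and (9) hold with $J=r$ and $\ell=r-c$, where $r$ is the distance to an image of $y$.

Every ray is now curved, since $\ell\kappa=1-c/r$. For almost every $x$ the lines are distinct, and $I_\gamma=O(t^{-2})$. The Riemann sums have the same limit as before. Equation (12) and the approximation step after it therefore apply, and extend the result to every $f$. We conclude that **this packet obeys the exponential law in the square**, for every such $y$, as $L\to\infty$ and then $t\to\infty$.

Equation (7) also determines the effect of coarse graining in an ergodic billiard with a positive exponent. For a square cell $\Xi$, let $n_\Xi(x)=|\Xi|^{-1}\int_\Xi n(x+h\xi)\,d\xi$. Put $\mathcal C(\xi)=\int S(k)e^{ik\cdot\xi}d^2k$, and let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of the kernel $\mathcal C(\xi-\xi')/|\Xi|$ on $L^2(\Xi)$. Then

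$$\langle e^{-sn_\Xi}\rangle\approx\prod_j(1+s\mu_j)^{-1},\qquad\sum_j\mu_j=1.\tag{17}$$

The right side is the known law of integrated optical speckle [16].

For a Riemann sum in place of $n_\Xi$, the corresponding formula is a Gaussian integral of Eq. (7). For $f\in C_c^\infty$, conservation of energy gives $\|\psi(\cdot+h\xi)-\psi\|\le|\xi|\,\|\nabla f\|$. The Riemann sums therefore approximate $n_\Xi$ in mean, uniformly in $t$ and large $L$. Unitarity extends Eq. (17) to all $f$.

The limiting law has cumulants $(p-1)!\sum\mu_j^p$, and variance

$$\sigma^2=|\Xi|^{-2}\iint_{\Xi\times\Xi}|\mathcal C(\xi-\xi')|^2d\xi\,d\xi'.$$

For small cells $\sigma^2\to1$, so $\mu_1\to1$ and the law is exponential. For large cells and bounded $S$, we have $\sigma^2\sim4\pi^2|\Xi|^{-1}\int S^2$ and $\mu_1\le4\pi^2|\Xi|^{-1}\sup S$. Then $\mu_1/\sigma\to0$, all normalized higher cumulants vanish, and the law becomes Gaussian. This proves the crossover seen in Ref. [2] and gives its form at every cell size.

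Our results have definite limits. The size $L$ tends to infinity before $t$ does, and we give no rate in $L$. Nothing is claimed at times such as the Heisenberg time, or for exceptional starting points. For the ripple billiard we have proved Eq. (5), and reduced Eq. (6) to a purely classical question of relaxation, which we have not settled.

It was suggested in Ref. [2] that the exponential law might serve as a definition of quantum chaos. In the limit studied here it cannot. The ratio $n/n_{\rm cl}$ is exponential in the disk, and $n$ itself is exponential in the square for a packet with a curved front. The exponential factor comes from the interference of curved waves. What chaos contributes is a uniform classical density, for every packet.

&nbsp;

[1] M. V. Berry, J. Phys. A **10**, 2083 (1977).

[2] H. Xiong and B. Wu, arXiv:1007.2771.

[3] Q. Zhuang and B. Wu, arXiv:1308.1717.

[4] D. K. Mark *et al.*, arXiv:2205.12211; arXiv:2403.11970.

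[5] A. Bäcker and R. Schubert, arXiv:nlin/0106017.

[6] M. Ingremeau and A. Rivera, arXiv:2011.02943.

[7] M. Ingremeau and M. Vogel, arXiv:2306.11617.

[8] J. Bourgain, Israel J. Math. **201**, 611 (2014).

[9] H. Hu, L.-H. Huang, and W. Zou, arXiv:2612.30032, which also reports independent work of Peng and Wu and reviews earlier cases, including Vasil'ev's proof of (NP) for analytic convex tables.

[10] Ya. G. Sinai, Russ. Math. Surv. **25**, 137 (1970); L. A. Bunimovich, Commun. Math. Phys. **65**, 295 (1979).

[11] N. Chernov and R. Markarian, *Chaotic Billiards* (AMS, 2006).

[12] V. P. Maslov and M. V. Fedoriuk, *Semi-Classical Approximation in Quantum Mechanics* (Reidel, 1981); for billiards, see S. Tomsovic and E. J. Heller, Phys. Rev. E **47**, 282 (1993).

[13] P. A. Griffiths, Invent. Math. **35**, 321 (1976); J. A. Wood, Duke Math. J. **51**, 235 (1984); V. Kisunko, *The converse of Abel's theorem*, AMS meeting abstract 1051-14-26; J. V. Pereira and L. Pirio, arXiv:1107.0595.

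[14] J. Ax, Ann. Math. **93**, 252 (1971).

[15] A. Katok and J.-M. Strelcyn, *Invariant Manifolds, Entropy and Billiards*, Lecture Notes in Mathematics 1222 (Springer, 1986).

[16] J. W. Goodman, *Speckle Phenomena in Optics* (Roberts, 2007).
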